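\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\errone}{\mathrm{err}_{\mathrm I}}
\newcommand{\errtwo}{\mathrm{err}_{\mathrm{II}}}
\newcommand{\hinv}{h_+^{\leftarrow}}

\title{Why Does VC Dimension Decide the Testability\\ of Trade-Off Functions? A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi, Wang and Ma showed that, when the Neyman--Pearson regions of two distributions lie in a class $\cS$, their trade-off function can be tested from finite samples exactly when $\cS$ has finite VC dimension. We give a short, self-contained proof of both directions, with the same test, constants and separation condition. Impossibility follows from a bound on repeated draws, and a witness set comes from one supporting line. The relative deviation inequality behind the test is proved rather than quoted. One application of Jensen's inequality to a hyperbolic cosine controls both tails, for a set and its complement at once.
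\end{abstract}

\section{Introduction}

How much machinery is needed to tell whether a trade-off function can be tested? The trade-off function $T(P,Q)$ of \cite{DRS} gives the least type~II error at each type~I level. Privacy guarantees and bounds on total variation both say that this curve lies above a benchmark, and one would like to check such statements from data.

Shi, Wang and Ma \cite{SWM} found the dividing line. Suppose that the likelihood-ratio level sets of $(P,Q)$ belong to a class $\cS$. If $\cS$ has infinite Vapnik--Chervonenkis (VC) dimension, no test beats guessing. If the dimension is finite, an explicit test is valid for all pairs and has power against separated alternatives. These two statements, Theorems 4.1 and 4.2 of \cite{SWM}, form their main result.

The original proof of the first statement bounds the $\chi^2$ divergence of a mixture by comparing hypergeometric and binomial moment generating functions. The proof of the second uses randomized Neyman--Pearson tests, a limiting argument for ties, a surrogate benchmark, and an imported relative deviation inequality. The most direct proof of that inequality known to us, by Portier \cite{Por}, treats the two tails separately and splits one of them into further cases.

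We prove both statements from three short arguments. For impossibility, we take $Q$ to be the empirical distribution of a large sample from $P$, a device from distribution-free inference. To find a witness set, we read the likelihood-ratio threshold off the slope of the benchmark, so ties play no role. For uniform convergence, we symmetrize the hyperbolic cosine of the normalized deviation. This function is convex on the whole unit square, which removes all the cases. The last observation is the main new ingredient. Only textbook facts, such as the inequalities of Jensen and Markov, are used without proof.

\paragraph{Paper organization.}
Section~\ref{sec:formulation} fixes the notation. Section~\ref{sec:general} states the two theorems and the lemmas behind them. Section~\ref{sec:related} compares the argument with earlier ones, and Section~\ref{sec:discussion} comments on its scope. The appendices contain all proofs.

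\section{Problem formulation}\label{sec:formulation}

We adopt the setting of \cite{SWM}, on an arbitrary measurable space $(\mathcal X,\mathcal A)$.

\subsection{The trade-off function}

For distributions $P,Q$ and $\alpha\in[0,1]$, let
\[
T(P,Q)(\alpha)=\inf\{\E_Q[1-\varphi]:\ \varphi:\mathcal X\to[0,1]\text{ measurable},\ \E_P[\varphi]\le\alpha\}.
\]
Taking $\varphi=\mathbf 1_S$ shows that every measurable set $S$ satisfies
\begin{equation}\label{eq:trivial}
T(P,Q)(P(S))\le Q(S^c).
\end{equation}
A \emph{benchmark} is a convex, continuous, non-increasing function $f:[0,1]\to[0,1]$ with $f(\alpha)\le1-\alpha$. These are exactly the trade-off functions \cite{DRS}. We write $f\succeq g$ for pointwise domination.

\subsection{The testing problem}

Fix benchmarks $f_0\succeq f_1$. We observe independent i.i.d.\ samples $X_{1:n}\sim P$ and $Y_{1:n}\sim Q$, with empirical distributions $P_n$ and $Q_n$, and test
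\[
H_0:\ T(P,Q)\succeq f_0\qquad\text{versus}\qquad H_1:\ T(P,Q)\not\succeq f_1 .
\]
A test $\psi(X_{1:n},Y_{1:n})\in[0,1]$ gives the probability of rejecting $H_0$. Its errors over a collection $\cM$ of pairs are
\[
\errone(\cM;\psi)=\sup_{(P,Q)\in\cM\cap H_0}(P^n\times Q^n)(\psi),\qquad
\errtwo(\cM;\psi)=\sup_{(P,Q)\in\cM\cap H_1}(P^n\times Q^n)(1-\psi).
\]
We write $\errone(\psi)$ when $\cM$ contains all pairs.

Throughout, $\cS\subset\mathcal A$ is a class containing $\emptyset$ and $\mathcal X$. It \emph{shatters} a finite set $A$ if every subset of $A$ has the form $A\cap S$ with $S\in\cS$. The supremum of the sizes of shattered sets is $\VC(\cS)$. The \emph{growth function} $\Pi(m)$ is the largest number of patterns $(\mathbf 1_S(x_1),\dots,\mathbf 1_S(x_m))$, $S\in\cS$, on any $m$ points. We make the usual convention of VC theory, implicit in \cite{SWM}, that suprema over $\cS$ are measurable functions of the samples. This is automatic when $\cS$ is countable.

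\section{General framework}\label{sec:general}

We first locate a witness for each alternative. We then treat infinite and finite VC dimension in turn.

\subsection{Attainability and witness sets}

\begin{definition}[{\cite{SWM}}]
Let $p,q$ be the densities of $P,Q$ with respect to $\mu=(P+Q)/2$. The pair $(P,Q)$ is \emph{$\cS$-attainable} if $\{p=0\}$ and each of the sets $\{q>\lambda p\}$, $0\le\lambda<\infty$, agrees $\mu$-almost everywhere with a member of $\cS$. The collection of such pairs is $\cM_\cS$.
\end{definition}

\begin{lemma}[Witness]\label{lem:witness}
Let $f$ be a benchmark and $(P,Q)\in\cM_\cS$. If $T(P,Q)\not\succeq f$, then $Q(S^c)<f(P(S))$ for some $S\in\cS$.
\end{lemma}

\noindent See Appendix~\ref{pf:witness} for the proof.
\medskip

The statement appears in \cite[Lemma A.2]{SWM}, where the threshold $\lambda$ is chosen to give a test of prescribed size. We instead let $-\lambda$ be a slope of $f$. The size of the level set is then irrelevant, because the supporting line lies below $f$ everywhere.

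\subsection{Infinite VC dimension}

The negative direction is the limit of a finite bound.

\begin{theorem}\label{thm:necessary}
Suppose that $\cS$ shatters $m$ points, and that $f_1(k/m)>0$ for an integer $1\le k\le m$. Then, for every $n\ge1$ and every test $\psi$,
\[
\errone(\cM_\cS;\psi)+\errtwo(\cM_\cS;\psi)\ge 1-\frac{n(n-1)}{2k}.
\]
In particular, if $\VC(\cS)=\infty$ and $f_1(0)>0$, the sum of the errors is at least $1$.
\end{theorem}

\noindent See Appendix~\ref{pf:necessary} for the proof.
\medskip

The last assertion is Theorem 4.1 of \cite{SWM}, which is stated there on $\mathbb R^d$ and $\mathbb Z$. The reason it holds is that resampling from $k$ independent draws of $P$ produces fresh draws of $P$ until an index repeats.

\subsection{Testing by a symmetric deviation bound}

For $u,v\in[0,1]$, define
\[
D(u,v)=\frac{(u-v)^2}{\min\{u+v,\ 2-u-v\}},
\]
with $0/0=0$. The denominator vanishes only when $u=v\in\{0,1\}$. Note the symmetries
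\begin{equation}\label{eq:sym}
D(u,v)=D(v,u)=D(1-u,1-v).
\end{equation}

\begin{lemma}[Uniform deviation]\label{lem:dev}
For every distribution $P$, every $n\ge1$ and every $r>0$,
\[
\Pr\Bigl(\sup_{S\in\cS}D\bigl(P_n(S),P(S)\bigr)>r\Bigr)\le 2\,\Pi(2n)\,e^{-nr/2}.
\]
\end{lemma}

\noindent See Appendix~\ref{pf:dev} for the proof.
\medskip

After symmetrization, $\sqrt D$ is a normalized sum of random signs, so we want its exponential moments. However, $\exp(c\sqrt D)$ is not convex for $c>0$, as one sees at $u=0$ and small $v$. The function $\cosh(c\sqrt D)$ is convex, since it is a power series in the convex function $D$ with positive coefficients. For a symmetric variable, $\cosh$ and $\exp$ have the same expectation, so the replacement is harmless.

Now let $d=\VC(\cS)<\infty$ and $\delta\in(0,1)$. Following \cite{SWM}, set
\[
\tau=\frac{4[d\log(2n)+\log(32/\delta)]}{n},\qquad V(t)=\min\{t,1-t\},
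\]
and, for $t\in[0,1]$,
\[
h_+(t)=\min\{t+\sqrt{\tau V(t)}+\tau,\ 1\},\qquad
\hinv(t)=\inf\{s\in[0,1]:h_+(s)\ge t\}.
\]
Their test is
\[
\psi_{n,\delta}=\mathbf 1\bigl\{\exists\,S\in\cS:\ h_+(Q_n(S^c))<f_0\bigl(h_+(P_n(S))\bigr)\bigr\}.
\]

\begin{theorem}[{\cite[Theorem 4.2]{SWM}}]\label{thm:general}
For every $n\ge1$, the following hold.
\begin{enumerate}
\item[(i)] \textbf{Type~I error, for all pairs.} $\errone(\psi_{n,\delta})\le\delta$.
\item[(ii)] \textbf{Type~II error, for attainable pairs.} If
\begin{equation}\label{eq:sep}
f_1(\alpha)\le\hinv\circ\hinv\circ f_0\circ h_+\circ h_+(\alpha)\qquad\text{for all }\alpha\in[0,1],
\end{equation}
then $\errtwo(\cM_\cS;\psi_{n,\delta})\le\delta$.
\end{enumerate}
\end{theorem}

\noindent See Appendix~\ref{pf:general} for the proof.
\medskip

By \eqref{eq:sym}, a single bound on $D$ compares empirical and true probabilities in both directions, for $S$ and for $S^c$. Each part of the theorem is then one chain of inequalities.

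\section{Related work}\label{sec:related}

\paragraph{Trade-off testing.}
The testing problem, attainability, the test and the dichotomy are due to Shi, Wang and Ma \cite{SWM}. Our proof of Lemma~\ref{lem:witness} is an instance of the duality between trade-off functions and their supporting lines developed by Dong, Roth and Su \cite{DRS}. It replaces Lemmas A.1 and A.2 of \cite{SWM}. We also dispense with their surrogate benchmark and with the convexity of $\hinv$. Koskela \cite{Kos} obtains upper confidence bounds for the curve by a different procedure, based on sample splitting.

\paragraph{Relative deviation inequalities.}
Ghost samples and pattern counting go back to Vapnik and Chervonenkis \cite{VC}. The standard proof of the relative inequality \cite{AST} needs a lower bound on the probability that a binomial variable exceeds its mean, supplied by Greenberg and Mohri \cite{GM}. Panchenko \cite{Pan} symmetrized normalized deviations by Jensen's inequality and a separate tail comparison lemma.

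The closest argument to Lemma~\ref{lem:dev} is Portier's \cite{Por}. He applies Jensen's inequality to the exponentials of $\pm c(P_n-P)/\sqrt{P_n+P}$, and then uses random swaps and a sub-Gaussian bound. Our proof has the same outline. In his, convexity is checked by differentiation, and for one sign it holds only on a restricted range. Sets with $P_n(S)=0$ and small deviation levels therefore need their own arguments. Using $\cosh$ removes the calculus, these exceptions and the distinction between tails. The minimum in the denominator of $D$ removes the second application to complements. We have not seen this use of $\cosh$ elsewhere.

\paragraph{Hardness by resampling.}
The sample--resample construction is standard in distribution-free inference \cite{ABB}. Hore and Barber \cite{HB} use it to rule out nontrivial upper confidence bounds on total variation. We run it on a shattered set, where every pair is attainable. It replaces the entire second-moment calculation in \cite[Appendix C.2]{SWM}.

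\section{Discussion}\label{sec:discussion}

\paragraph{Strength of the deviation bound.}
Since $u+v\le2\max\{u,v\}$, Lemma~\ref{lem:dev} with $r=s^2/(2n)$ gives, for $s>0$,
\[
\Pr\Bigl(\exists\,S\in\cS:\ |P_n(S)-P(S)|>s\sqrt{\max\{P_n(S),P(S)\}/n}\Bigr)\le2\,\Pi(2n)\,e^{-s^2/4}.
\]
Adding the two one-sided bounds of \cite{Por} gives the factor $5/2$ in place of $2$. Thus the shorter proof loses nothing in the two-sided inequality.

\paragraph{Dependence on the dimension.}
For a fixed $f_1$ with $f_1(0)>0$ and large $d$, Theorem~\ref{thm:necessary} shows that $n$ must be at least of order $\sqrt d$. The margin $\tau$ becomes small only when $n$ is at least of order $d\log d$. We do not address this gap, nor the local separation rates studied in \cite{SWM}.

\appendix

\section{Preliminaries}

\subsection{Counting patterns}

We include the classical counting lemma with its usual proof.

\begin{lemma}[{\cite{VC,Sau,She}}]\label{lem:sauer}
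If $\VC(\cS)=d<\infty$, then $\Pi(m)\le\sum_{j\le d}\binom mj\le e\,m^d$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Let $\Phi(m,d)$ be the largest size of a family of subsets of $\{1,\dots,m\}$ that shatters no $d+1$ elements. Then $\Pi(m)\le\Phi(m,d)$ and $\Phi(0,d)=\Phi(m,0)=1$. For $m,d\ge1$, delete the element $m$ from each member of such a family. There are at most $\Phi(m-1,d)$ images. The images with two preimages shatter no $d$ elements, since adjoining $m$ would give $d+1$ shattered elements. Hence $\Phi(m,d)\le\Phi(m-1,d)+\Phi(m-1,d-1)$, and Pascal's rule gives the first bound. The second follows from $\binom mj\le m^d/j!$ for $j\le d$.
\end{proof}

\subsection{Properties of $h_+$}

\begin{lemma}\label{lem:h}
The map $h_+$ is non-decreasing. For $u,v\in[0,1]$, if $D(u,v)\le\tau/2$, then $v\le h_+(u)$.
\end{lemma}

\begin{proof}
The map $h_+$ is concave on $[0,1]$ and attains its maximum at $1$, so it is non-decreasing. If $v>h_+(u)$, then $h_+(u)<1$, so $x=v-u>\sqrt{\tau V(u)}+\tau$. Therefore
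\[
x^2>\tau V(u)+\tau x\ge\tfrac\tau2\bigl(2V(u)+x\bigr)\ge\tfrac\tau2\min\{u+v,\ 2-u-v\},
\]
which means that $D(u,v)>\tau/2$.
\end{proof}

\section{Proofs for Section~\ref{sec:general}}

\subsection{Proof of Lemma~\ref{lem:witness}}\label{pf:witness}

By hypothesis, there are $\alpha$ and $\varphi$ with $\E_P[\varphi]\le\alpha$ and $\E_Q[1-\varphi]<f(\alpha)$. Since $f(1)=0$, we have $\alpha<1$. By continuity of $f$, we may increase $\alpha$ slightly and assume $0<\alpha<1$. Then $f$ has a supporting line at $\alpha$ of slope $-\lambda$, where $0\le\lambda<\infty$. Choose $S\in\cS$ equal to $\{q>\lambda p\}$ almost everywhere. Then
\[
Q(S^c)+\lambda P(S)=\int\min\{q,\lambda p\}\,d\mu
\le\E_Q[1-\varphi]+\lambda\E_P[\varphi]
<f(\alpha)+\lambda\alpha
\le f(P(S))+\lambda P(S).
\]
Cancel $\lambda P(S)$. \qed

\subsection{Proof of Theorem~\ref{thm:necessary}}\label{pf:necessary}

\paragraph{Step 1: construction.}
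Let $A$ be a shattered set of $m$ points. Every measurable set agrees on $A$ with a member of $\cS$, so every pair of distributions formed from point masses in $A$ is attainable. Let $P$ be uniform on $A$. The pair $(P,P)$ is in $H_0$, because $T(P,P)(\alpha)=1-\alpha$.

Draw $Z_1,\dots,Z_k$ independently from $P$, and put $Q_Z=k^{-1}\sum_j\delta_{Z_j}$. A set $S\in\cS$ with $S\cap A=\{Z_1,\dots,Z_k\}$ has $P(S)\le k/m$ and $Q_Z(S^c)=0$. Hence $T(P,Q_Z)(k/m)=0<f_1(k/m)$, and $(P,Q_Z)$ is in $H_1$ for every value of $Z$.

\paragraph{Step 2: resampling.}
Let $X_{1:n}\sim P^n$ and let $I_1,\dots,I_n$ be uniform on $\{1,\dots,k\}$, all independent of each other and of $Z$. Put $Y_i=Z_{I_i}$. Given $Z$, the data have law $P^n\times Q_Z^n$. Given any distinct values of $I_1,\dots,I_n$, they have law $P^n\times P^n$. The indices are distinct with probability $\rho\ge1-\binom n2/k$. Thus
\[
\errtwo(\cM_\cS;\psi)\ge\E[1-\psi(X_{1:n},Y_{1:n})]
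\ge\rho\,(P^n\times P^n)(1-\psi)\ge\rho-\errone(\cM_\cS;\psi),
\]
which is the stated bound. If $\VC(\cS)=\infty$ and $f_1(0)>0$, then by continuity of $f_1$ every $k$ is admissible for a large enough $m$. Let $k\to\infty$. \qed

\subsection{Proof of Lemma~\ref{lem:dev}}\label{pf:dev}

Put $F(u,v)=\cosh\bigl(n\sqrt{rD(u,v)}\bigr)$.

\paragraph{Step 1: convexity.}
The formula
\[
D(u,v)=\sup_{\theta\in\mathbb R}\bigl\{2\theta(u-v)-\theta^2\min\{u+v,\ 2-u-v\}\bigr\}
\]
expresses $D$ as a supremum of convex functions on $[0,1]^2$. The map $x\mapsto\cosh\sqrt x=\sum_{j\ge0}x^j/(2j)!$ is convex and increasing on $[0,\infty)$. Hence $F$ is convex. Let $P_n'$ be the empirical distribution of an independent copy $X'_{1:n}$ of $X_{1:n}$. Since $\E P_n'(S)=P(S)$, Jensen's inequality given $X_{1:n}$ yields
\begin{equation}\label{eq:jensen}
\E\sup_{S\in\cS}F\bigl(P_n(S),P(S)\bigr)\le\E\sup_{S\in\cS}F\bigl(P_n(S),P_n'(S)\bigr).
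\end{equation}

\paragraph{Step 2: random swaps.}
Take independent uniform signs $\varepsilon_1,\dots,\varepsilon_n$, and swap $X_i$ with $X_i'$ when $\varepsilon_i=-1$. This preserves the law of the double sample. Condition on the $2n$ points before swapping. For $S\in\cS$, let $a_i=\mathbf 1_S(X_i)-\mathbf 1_S(X_i')$. Let $N$ be the smaller of the numbers of these points inside and outside $S$, counted with multiplicity. A pair with $a_i\ne0$ has one point on each side, so $\sum_ia_i^2\le N$.

Swapping leaves $N$ unchanged and turns $F(P_n(S),P_n'(S))$ into $\cosh\bigl(\sqrt{nr/N}\sum_i\varepsilon_ia_i\bigr)$, read as $1$ if $N=0$. Since $\cosh x\le e^{x^2/2}$,
\[
\E_\varepsilon\cosh\Bigl(\sqrt{nr/N}\sum_i\varepsilon_ia_i\Bigr)=\prod_i\cosh\bigl(\sqrt{nr/N}\,a_i\bigr)\le e^{nr/2}.
\]
The numbers $a_i$ and $N$ depend only on the pattern of $S$ on the $2n$ points. Bounding the supremum by the sum over patterns shows that the right side of \eqref{eq:jensen} is at most $\Pi(2n)e^{nr/2}$. Finally, $D>r$ implies $F>\cosh(nr)\ge e^{nr}/2$, and Markov's inequality gives the claim. \qed

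\subsection{Proof of Theorem~\ref{thm:general}}\label{pf:general}

Apply Lemma~\ref{lem:dev} to $P$ and to $Q$ with $r=\tau/2$. By Lemma~\ref{lem:sauer}, the total failure probability is at most
\[
4e\,(2n)^de^{-n\tau/4}=e\delta/8<\delta .
\]
Outside the failure event, Lemma~\ref{lem:h} and \eqref{eq:sym} give, for all $S\in\cS$,
\begin{align}
P(S)&\le h_+(P_n(S)), & Q(S^c)&\le h_+(Q_n(S^c)),\label{eq:one}\\
P_n(S)&\le h_+(P(S)), & Q_n(S^c)&\le h_+(Q(S^c)).\label{eq:two}
\end{align}
It suffices to show that the test decides correctly whenever these inequalities hold. We use that $h_+$ is non-decreasing and $f_0$ is non-increasing.

\paragraph{Type~I error control.}
Under $H_0$, \eqref{eq:trivial} and \eqref{eq:one} give, for every $S\in\cS$,
\[
h_+(Q_n(S^c))\ge Q(S^c)\ge f_0(P(S))\ge f_0\bigl(h_+(P_n(S))\bigr).
\]
So the test does not reject.

\paragraph{Type~II error control.}
Let $(P,Q)\in\cM_\cS$ satisfy $H_1$. Lemma~\ref{lem:witness} gives $S\in\cS$ with $Q(S^c)<f_1(P(S))$. By the definition of $\hinv$, if $0\le s<\hinv(t)$ then $h_+(s)<t$. Applying this twice to \eqref{eq:sep} at $\alpha=P(S)$ gives the strict inequality below, and \eqref{eq:two} gives the other two:
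\[
h_+(Q_n(S^c))\le h_+\circ h_+(Q(S^c))<f_0\circ h_+\circ h_+(P(S))\le f_0\bigl(h_+(P_n(S))\bigr).
\]
So the test rejects. \qed

\end{document}
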